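# Duplicial structures on nerves of higher categories

Claude

*Autonomous unpublished manuscript*

## Abstract

Slevin's thesis shows that the nerve of a category admits a duplicial structure exactly when the category has a coreflective groupoid. Garner, Lack and Slevin also settled the case of bicategories. This paper treats $(\infty,n)$-categories, presented as complicial sets. Its aims are:

- To characterise, for every $n\le\infty$, the $(\infty,n)$-categories that admit a duplicial structure compatible with their thin simplices.
- To prove that this compatibility is automatic for $n\le 3$. In particular, a quasi-category admits a duplicial structure if and only if it has a coreflective $\infty$-groupoid.
- To show that the bound $n\le3$ is optimal.

## 1. Introduction

We first place the results in context, and then fix notation and recall the facts to be quoted.

### 1.1 Background and aims

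The duplicial sets of Dwyer and Kan [5] are obtained from cyclic sets by dropping the relation $t^{r+1}=1$. By [13, Theorem 5.3.13], the nerve of a category $\mathcal C$ admits a duplicial structure if and only if there is a left adjoint functor from a groupoid to $\mathcal C$. In [7, Section 5], duplicial structures on the nerve of a bicategory are described by Kan liftings. We know of no such result in higher dimensions. In a different direction, paracyclic $2$-Segal sets are described in [4].

Nerves of higher categories, strict or weak, are naturally complicial sets [16], and $n$-complicial sets are a model of $(\infty,n)$-categories [10, 12]. Their *thin* simplices record composites and equivalences. We call a duplicial structure *thin* if it respects these (Definition 2.6). Our first aim is:

- To characterise the complicial sets with a thin duplicial structure (Sections 3 and 4).

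We give two criteria. A *weak coreflector* is a family of cones on the slices that is idempotent only up to equivalence. An *$n$-coreflector* consists of simplices of dimension at most $n$, those of dimension $n$ having a universal property. A $1$-coreflector is a choice of an initial object in each slice, and a $2$-coreflector is a system of Kan liftings.

The question studied in [7, 13] involves only the underlying simplicial set. Our second aim is therefore:

- To determine exactly when thinness can be dropped (Sections 5 and 6).

The results are summarised as follows. In (1) and (2), the duplicial identities hold strictly, on the given simplicial set.

**Main Theorem.** *Let $X$ be an $n$-complicial set, where $1\le n\le\infty$. Consider the statements:*

1. *$X$ admits a duplicial structure.*
2. *$X$ admits a thin duplicial structure.*
3. *$X$ has a weak coreflector.*
4. *(For finite $n$.) $X$ has an $n$-coreflector.*

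*Then (2), (3) and (4) are equivalent, and are invariant under equivalence of complicial sets. If $n\le3$, every duplicial structure on $X$ is thin, so all four statements are equivalent. For each $n\ge4$, (1) does not imply (2), even for the nerve of a finite strict $4$-category.*

For $n\geq4$, our only criterion for (1) is the horn-filling condition of Proposition 2.4, which holds for all simplicial sets.

Several ideas are borrowed. Viewing $t$ as a map between décalages is due to [7, 13]. The cones we use are simplicial versions of Burroni's expansions [1], found independently by Ara and Maltsiniotis [2] under the name of contractions. For $2$-categories, these are related to universal properties in hom-categories in [6]. Degeneracies are built by horn filling in Steimle's work [14] on semisimplicial sets, which follows Rourke and Sanderson.

### 1.2 Conventions

A *duplicial structure* on a simplicial set $X$ consists of maps $t\colon X_r\to X_r$ such that, on $X_r$,
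$$d_0t=d_r,\qquad s_0t=t^2s_r,\qquad d_it=td_{i-1},\quad s_it=ts_{i-1}\quad(1\le i\le r).$$

A *sphere* is a map $\partial\Delta^m\to X$. We specify spheres and horns by listing their faces in order. The *long edge* of a sphere is its edge $\{0,m\}$. A simplex counts among its own faces.

A *stratified set* is a simplicial set with a set of *thin* simplices of positive dimension that includes the degenerate ones. An $m$-simplex, or a horn $\Lambda^m_k$, is *$k$-admissible* if all of its faces containing $\{k-1,k,k+1\}\cap[m]$ are thin. A *complicial set* is a stratified set satisfying the following axioms.

- **(H)** Each $k$-admissible horn $\Lambda^m_k$ has a thin filler.
- **(T)** If $z$ is $k$-admissible of dimension at least $2$, and those of $d_{k-1}z,d_{k+1}z$ that exist are thin, then $d_kz$ is thin.
- **(S)** For $p,q\ge-1$, each stratified map $\Delta^p\star\Delta^3_{\rm eq}\star\Delta^q\to X$ remains stratified when all edges of $\Delta^3_{\rm eq}$ are made thin.

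Here $\Delta^3_{\rm eq}$ has the edges $02$, $13$ and all higher simplices thin, and a simplex of a join is thin if one of its factors is. For the equivalence of the saturation axiom (S) with its one-sided form, see [12, Section 1.2]. A complicial set is *$n$-complicial* if all simplices of dimension greater than $n$ are thin. For $n=\infty$ this is no condition.

We use the following known results.

- For $n\le\infty$, the $n$-complicial sets are the fibrant objects of a model structure whose cofibrations are the monomorphisms [12]. *Equivalence* means weak equivalence in this structure. The $1$-complicial sets are the quasi-categories, with the isomorphisms as thin edges.
- The Street nerve [15] of a strict $n$-category is $n$-complicial, if a simplex is declared thin when its top cell is weakly invertible [9].
- In a quasi-category, a horn $\Lambda^m_0$ with $m\ge2$ and invertible edge $\{0,1\}$ has a filler [8].

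As in [8], a vertex $o$ of a quasi-category is *initial* if every sphere with $m\ge1$ and first vertex $o$ has a filler.

## 2. Duplicial structures and horns

This section turns the construction of a duplicial structure into a sequence of filling problems. Lemmas 2.1 and 2.5 are standard, and are included for completeness.

### 2.1 The extra degeneracy

Consider the following identities on $X_r$, for maps $c\colon X_r\to X_{r+1}$:
$$d_0c=1,\qquad d_{i+1}c=cd_i\quad(0\le i<r),\tag{D1}$$
$$cc=s_0c,\qquad cs_j=s_{j+1}c\quad(0\le j\le r).\tag{D2}$$

**Lemma 2.1** (see [5], [7, Section 2.3]). *The formulas $c=ts_r$ and $t=d_{r+1}c$ give a bijection between duplicial structures and families $c$ satisfying (D1) and (D2).*

*Proof.* Given $t$, we have $d_0c=1$, $d_{r+1}c=t$, and
$$d_{i+1}c=td_is_r=cd_i,\qquad s_{j+1}c=ts_js_r=cs_j,\qquad cc=t^2s_{r+1}s_r=s_0c.$$
Given $c$, we have $ts_r=d_{r+2}s_{r+1}c=c$. Applying the last face map to (D1) and (D2) now yields the identities for $t$. ∎

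From now on we refer to $c$ itself as the duplicial structure.

**Definition 2.2.** Let $Y$ be a simplicial set, augmented by a point $Y_{-1}=\{*\}$. A *contraction* of $Y$ consists of maps $c\colon Y_r\to Y_{r+1}$ for $r\ge-1$ satisfying (D1), (D2), and also $d_{r+1}c=cd_r$ for $r\ge0$. Its *origin* is the vertex $o=c(*)$.

A duplicial structure or contraction *up to degree $N$* is defined only for $r\le N$, and satisfies those identities that make sense.

Every contraction is a duplicial structure. By (D2), the image of $c$ is closed under degeneracies, in the range of dimensions where it is defined.

### 2.2 The extension lemma

For $y\in X_r$, put
$$\Lambda(y)=(y,cd_0y,\dots,cd_{r-1}y,-),\qquad \partial(y)=(y,cd_0y,\dots,cd_ry).$$
By (D1), $\Lambda(y)$ is a horn $\Lambda^{r+1}_{r+1}\to X$. For a contraction, $\partial(y)$ is a sphere. Call $y$ *bound* if it is degenerate or lies in the image of $c$, and *free* otherwise.

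**Lemma 2.3.** *To extend a duplicial structure from degree $r-1$ to degree $r$ is to choose a filler of $\Lambda(y)$ for each free $y\in X_r$. The same holds for contractions, with $\partial(y)$ in place of $\Lambda(y)$.*

*Proof.* Write $s_{-1}=c$. If $y=s_ju$ with $-1\le j<r$, then (D2) forces $cy=s_{j+1}cu$. We must show that this value is well defined and has the correct faces.

Each $s_j$ is injective, so suppose that $s_iu=s_jv$ with $i<j$. If $(i,j)=(-1,0)$, then $u=v$ and $cu=s_0u$, so $s_0cu=s_1cv$. Otherwise $u=s_{j-1}w$ and $v=s_iw$ for some $w$. This is standard for $i\ge0$, and for $i=-1$ we take $w=d_0v$. Both candidate values then equal $s_{j+1}s_{i+1}cw$.

Clearly $d_0s_{j+1}cu=y$. For $j\ge0$,
$$d_{i+1}s_{j+1}cu=\begin{cases}s_jcd_iu=cs_{j-1}d_iu& i<j,\\ cu& i=j,j+1,\\ s_{j+1}cd_{i-1}u=cs_jd_{i-1}u& i>j+1,\end{cases}$$
which is $cd_iy$ in each case. For $j=-1$, we have $d_1s_0cu=cd_0y$, and $d_{i+1}s_0cu=ccd_{i-1}u=cd_iy$ for $i\ge1$. These computations are valid for $i<r$, and for a contraction also for $i=r$. ∎

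**Proposition 2.4.** *A simplicial set admits a duplicial structure if and only if it has a set $U$ of simplices of positive dimension such that:*

1. *$U$ is closed under degeneracies;*
2. *for $m\ge1$, each horn $(\sigma_0,\dots,\sigma_{m-1},-)$ with $\sigma_1,\dots,\sigma_{m-1}\in U$ has a filler in $U$.*

*Given $U$, the structure $c$ can be chosen with values in $U$.*

*Proof.* Given $U$, apply Lemma 2.3 inductively. Given $c$, let $U$ be its image. In a horn as in (2) we have $\sigma_i=cd_0\sigma_i=cd_{i-1}\sigma_0$ for $i\ge1$, so $c\sigma_0$ is a filler. ∎

In particular, every Kan complex admits a duplicial structure.

### 2.3 Slices

The slice $X_{/x}$ has as $r$-simplices the elements of $X_{r+1}$ with last vertex $x$. Its operators are those of $X$ with index at most $r$. A duplicial structure on $X$ restricts to a contraction of $X_{/x}$ with origin $cx$.

Call a simplex of a stratified set *doubly thin* if both it and its last face are thin. We stratify $X_{/x}$ by the doubly thin simplices.

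**Lemma 2.5.** *Slices of an $n$-complicial set are $n$-complicial.*

*Proof.* To fill an admissible horn $\Lambda^r_k$ in $X_{/x}$, first fill its image under the last face map $X_{/x}\to X$. What remains is an admissible horn $\Lambda^{r+1}_k$ in $X$. Axiom (T) follows from (T) in $X$, applied to a simplex and to its last face. Axiom (S) follows because stratified maps $A\to X_{/x}$ are stratified maps $A\star\Delta^0\to X$ sending the cone point to $x$. Simplices of $X_{/x}$ of dimension greater than $n$ are clearly thin. ∎

**Definition 2.6.** A duplicial structure on a stratified set is *thin* if $ty$ is thin for every doubly thin $y$.

This says that $t$ is a stratified map from the right décalage to the left décalage. If $y\in X_r$ is thin, then $s_ry$ is doubly thin. So for a thin structure, $c=ts_r$ preserves both thin and doubly thin simplices. Conversely, if $c$ preserves doubly thin simplices, then the structure is thin.

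## 3. Weak coreflectors

Here we show that the equations (D2) may be replaced by invertibility conditions, and deduce invariance under equivalence. Throughout, $X$ is a complicial set.

### 3.1 Strictification

**Definition 3.1.** A *weak coreflector* on $X$ is a family $h\colon X_r\to X_{r+1}$ satisfying (D1), such that:

- **(W1)** $h$ preserves thin simplices;
- **(W2)** $h$ preserves doubly thin simplices;
- **(W3)** $hhy$ is doubly thin for every $y$.

No equations relating $h$ to the degeneracies are imposed.

**Theorem 3.2.** *A complicial set admits a thin duplicial structure if and only if it has a weak coreflector.*

*Proof.* A thin duplicial structure is a weak coreflector, since $ccy=s_0cy$.

Conversely, let $h$ be a weak coreflector. Call a face of a simplex *spanning* if it contains the first and last vertices. Let $U$ consist of the simplices $u$ of positive dimension such that $hu'$ is doubly thin for every spanning face $u'$ of $u$. We verify the conditions of Proposition 2.4.

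*Degeneracies.* Let $u\in U$. A spanning face of a degeneracy of $u$ is either a spanning face $u'$ of $u$, or of the form $s_ju'$ for such a face. Let $p=\dim u'$. If $j<p$, then $s_ju'$ is doubly thin and (W2) applies.

If $j=p$, consider $hs_pu'\in X_{p+2}$. Each of its faces containing the last two vertices is either degenerate or $h$ of a degenerate simplex. By (W1), $hs_pu'$ is thin and $(p+2)$-admissible. Its face $d_{p+1}hs_pu'=hu'$ is thin, so its last face is thin by (T).

*Fillers.* For $m=1$, use $h\sigma_0$ and (W3). For $m\ge2$, work in the slice $Y$ over the last vertex of the horn. There
$$(-,h\sigma_0,\dots,h\sigma_{m-1})$$
is a horn $\Lambda^m_0\to Y$. It is $0$-admissible because $\sigma_1,\dots,\sigma_{m-1}\in U$. Choose a thin filler $z$. Then $u=d_0z$ fills the original horn.

Each proper spanning face of $u$ lies in some $\sigma_i$ with $i\ge1$, so it remains to show that $hu$ is thin in $Y$. By (W2), $hz$ is $1$-admissible in $Y$. Its faces $d_0hz=z$ and $d_2hz=hh\sigma_0$ are thin. Hence $d_1hz=hu$ is thin.

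Proposition 2.4 now gives a duplicial structure $c$ with values in $U$. Let $y$ be thin in a slice $Y$. Then $hcy$ is $0$-admissible in $Y$, and $d_1hcy=hy$ is thin. By (T), $cy=d_0hcy$ is thin in $Y$. ∎

### 3.2 Invariance

**Theorem 3.3.** *If two complicial sets are equivalent and one admits a thin duplicial structure, then so does the other.*

*Proof.* By Brown's factorisation lemma [3], equivalent fibrant objects are joined by trivial fibrations between fibrant objects. So let $p\colon X\to Z$ be such a map. It lifts fillers of horns, and it preserves and reflects thinness. By Theorem 3.2, it suffices to transfer weak coreflectors along $p$.

Given $h$ on $Z$, define $h$ on $X$ inductively, by lifting $hpy$ to a filler of $(y,hd_0y,\dots,hd_{r-1}y,-)$. Then $ph=hp$, which gives (W1)–(W3).

Given $h$ on $X$, we construct maps $i\colon Z_r\to X_r$ such that
$$pi=1,\qquad d_ji=id_j\quad(j<r),\qquad ih'=hi,\quad\text{where } h'=phi.$$
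In degree $0$, take any section. Suppose that $i$ is defined up to degree $r$. Then $h'$ satisfies (D1) up to degree $r$, and in particular is injective. For $u\in Z_r$, put $i(h'u)=hiu$. This has the required faces, because $d_0hiu=iu$ and
$$d_{j+1}hiu=hid_ju=ih'd_ju\qquad(j<r).$$
For any other $z\in Z_{r+1}$, let $iz$ be a filler of $(id_0z,\dots,id_rz,-)$ lying over $z$.

The map $i$ preserves thin and doubly thin simplices, and $h'h'=phhi$. Hence $h'$ is a weak coreflector. ∎

## 4. Coreflectors in finite dimension

For finite $n$, we reduce the problem to a universal property in dimension $n$. The main step is the filling result Lemma 4.4, which is proved by passing to hom-objects.

### 4.1 Universal simplices

Let $1\le n<\infty$. By an *inner $n$-complex* we mean a stratified set $Y$ that satisfies (H) for $0<k<m$, and whose simplices of dimension greater than $n$ are thin.

For $u\in Y_{n-1}$, define a simplicial set $Q(u)$ by
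$$Q(u)_r=\{q\in Y_{r+n-1}\mid d_0^{r+1}q=d_0u,\ \ d_{r+i}q=s_0^rd_iu\ \text{ for }0<i<n\},$$
with the operators of $Y$ of index at most $r$. Its vertices are the simplices with the same boundary as $u$. For $n=1$, it is $Y$ itself.

**Lemma 4.1.** *The simplicial set $Q(u)$ is a quasi-category. If $c$ is a contraction of $Y$ and $u=cy$, then $u$ is initial in $Q(u)$.*

*Proof.* An inner horn $\Lambda^r_k\to Q(u)$, together with the prescribed faces $s_0^rd_iu$, is a horn $\Lambda^{r+n-1}_k\to Y$. Consider a face containing $k-1,k,k+1$. If it contains the last $n-1$ vertices, it has dimension greater than $n$. Otherwise it lies in a prescribed face and is degenerate. So the horn is admissible and has a filler.

Now let $u=cy$. For $q\in Q(u)_r$ and $0<i<n$,
$$d_{r+1+i}cq=cs_0^rcd_{i-1}y=s_0^{r+1}d_iu.$$
Thus $c$ restricts to a contraction of $Q(u)$ with origin $u$. Let $(\sigma_0,\dots,\sigma_m)$ be a sphere in $Q(u)$ with first vertex $u$. The horn $(-,c\sigma_0,\dots,c\sigma_m)$ has first edge $cu=s_0u$, so it has a filler $z$. Then $d_0z$ fills the sphere. ∎

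**Definition 4.2.** An *$n$-contraction* of $Y$ is a contraction $c$ up to degree $n-2$ such that:

- **(C1)** $cy$ is initial in $Q(cy)$ for each $y\in Y_{n-2}$;
- **(C2)** for each thin $y\in Y_r$ with $2\le r\le n-1$, the sphere $\partial(y)$ has a thin filler, and if $r\le n-2$ then $cy$ is such a filler.

An *$n$-coreflector* on an $n$-complicial set is a duplicial structure up to degree $n-1$ that restricts to an $n$-contraction of every slice.

Condition (C2) expresses compatibility with composition. It is empty for $n\le2$.

### 4.2 Filling spheres

Given an $n$-contraction $c$, call a sphere *adapted* if each of its faces that contains the vertex $0$ and has dimension at most $n-1$ lies in the image of $c$.

**Lemma 4.3.** *Let $\sigma\colon\partial\Delta^m\to Y$ be a sphere in an inner $n$-complex, with $m\ge2$. There is a sphere $\sigma'$ with the same long edge and with constant last face, such that $\sigma$ has a filler if $\sigma'$ does. If $\sigma$ is adapted to an $n$-contraction, then $\sigma'$ can be chosen adapted.*

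*Proof.* We modify $\sigma$ by a sequence of moves.

*One move.* Let $b$ be the last face of $\sigma$, and let $0<k<m$. Suppose that $b=b_0\circ\alpha$ for a monotone map $\alpha$ that is constant on $\{k,\dots,m-1\}$. Insert a new vertex $k'$ to form
$$V=\{0<\dots<k-1<k'<k<\dots<m\}.$$
We assign simplices $\tau(F)$ to subsets $F\subset V$. On proper subsets of $V\setminus k'$, use $\sigma$. On subsets of $V\setminus m$, use $s_{k-1}b$. These agree on their overlap.

Next take the proper subsets $F\subset V$ containing $\{k',k,m\}$, in order of increasing size. When $F$ is reached, all its codimension-one faces except $F\setminus k$ have been assigned, giving an inner horn at $k$.

Let $l$ be the successor of $k$ in $F$, and consider a proper face containing $k',k,l$. If it contains $m$, it is an earlier thin filler. Otherwise it is degenerate, since $\alpha(k)=\alpha(l)$. So the horn is admissible, and a thin filler defines $\tau(F)$ and $\tau(F\setminus k)$.

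Let $\tilde\sigma$ be the resulting sphere on the boundary of $V\setminus k$. A filler of $\tilde\sigma$ completes $\tau$ to a horn at $k'$ on $V$. A proper face containing $k-1,k',k$ is a thin filler if it contains $m$, and is degenerate otherwise. So this horn has a filler, whose face $V\setminus k'$ fills $\sigma$.

The sphere $\tilde\sigma$ has the same long edge as $\sigma$. Its last face is obtained by changing the value $\alpha(k)$ to $\alpha(k-1)$.

*The sequence of moves.* Let $b_0$ be the original last face. For $1\le j\le k\le m$ with $j<m$, define
$$\alpha_{j,k}(i)=\begin{cases}\min(i,j-1)& i<k,\\ j& i\ge k.\end{cases}$$
For $k<m$, the move at $k$ changes $\alpha_{j,k}$ to $\alpha_{j,k+1}$. Moreover $\alpha_{m-1,m-1}$ is the identity, $\alpha_{j,m}=\alpha_{j-1,j-1}$ for $j>1$, and $\alpha_{1,m}$ is constant. Finitely many moves therefore produce $\sigma'$.

*Adaptedness.* We arrange that $\tau(F)$ lies in the image of $c$ whenever $0\in F$ and $\dim F\le n-1$. This holds for the initial assignment, because the image of $c$ is closed under degeneracies.

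Suppose that we reach a set $F\ni0$ with $\dim F\le n$. Then $y=\tau(F\setminus0)$ is an earlier thin filler, of dimension between $2$ and $n-1$. The other faces of the horn lie in the image of $c$, so the horn is part of $\partial(y)$. We use the filler provided by (C2), which maintains the condition. If $\dim F>n$, both new simplices have dimension at least $n$, and there is nothing to arrange. ∎

**Lemma 4.4.** *In an inner $n$-complex with an $n$-contraction, every adapted sphere $\partial\Delta^m\to Y$ with $m\ge n$ has a filler.*

*Proof.* We use induction on $n$. For $n=1$, the first vertex of the sphere is the origin $o$, which is initial by (C1).

Let $n\ge2$. By Lemma 4.3, we may assume that the last face is constant at $o$. Let $a$ be the last vertex, and define $H=Y(o,a)$ by
$$H_r=\{y\in (Y_{/a})_r\mid d_{r+1}y=s_0^ro\}.$$
A simplex of $H$ of positive dimension is declared thin if it is thin in $Y$. Adjoining the constant face turns an admissible inner horn of $H$ into one of $Y$. So $H$ is an inner $(n-1)$-complex.

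Since $cs_0^ro=s_0^{r+1}o$, the maps $c$ restrict to a contraction of $H$ up to degree $n-3$. For $u\in H_{n-2}$, the quasi-category $Q(u)$ is the same whether formed in $H$ or in $Y$, so (C1) holds in $H$. For a thin simplex of $H$, the filler given by (C2) in $Y$ has constant last face, so (C2) holds in $H$ too.

Our sphere is thus an adapted sphere $\partial\Delta^{m-1}\to H$ for an $(n-1)$-contraction, and has a filler by induction. ∎

### 4.3 The characterisation

**Lemma 4.5.** *If a contraction of a complicial set preserves thin simplices of dimension at least $2$, then it preserves thin edges.*

*Proof.* Let $f$ be a thin edge. Filling horns $\Lambda^2_2$ and $\Lambda^2_0$ gives thin triangles $(f,1,g)$ and $(g',1,f)$, where $1$ denotes a degenerate edge. Use them as $d_3$ and $d_0$ of a horn $\Lambda^3_1$ with $d_2=s_1g$.

By (H) and (T), we obtain a stratified map $z$ on $\Delta^3_{\rm eq}$ with middle edge $f$. Then $cz$ is a stratified map on $\Delta^0\star\Delta^3_{\rm eq}$, so $cf$ is thin by (S). ∎

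**Theorem 4.6.** *For $1\le n<\infty$, an $n$-complicial set $X$ admits a thin duplicial structure if and only if it has an $n$-coreflector. Every $n$-coreflector extends to such a structure.*

*Proof.* A thin duplicial structure restricts to an $n$-coreflector by Lemma 4.1.

Conversely, we extend an $n$-coreflector by Lemma 2.3. For $y\in X_r$ with $r\ge n$, the horn $\Lambda(y)$ is an adapted sphere $\partial\Delta^r\to X_{/x}$, so it has a filler by Lemma 4.4. When $r=n\ge3$ and $y$ is free and doubly thin, we choose a doubly thin filler, using (C2).

By Lemma 4.5 applied to the slices, it remains to show that $cy$ is doubly thin for each doubly thin $y\in X_r$ with $r\ge3$. For $r<n$ this is (C2), and for $r>n$ it is automatic. So let $r=n$ and $y=s_jv$, where $j\geq -1$. If $j<n-1$, then $cy=s_{j+1}cv$ and its last face are degenerate.

If $j=n-1$, then $cy=s_ncv$, and we need $cv$ to be thin. By (C2), $\Lambda(y)$ has a doubly thin filler $z$. It agrees with $s_ncv$ on this horn, so its proper faces containing the vertices $n,n+1$ are degenerate. Hence $z$ is $n$-admissible, and $d_{n-1}z$ and $d_{n+1}z$ are thin. By (T), $d_nz=cv$ is thin. ∎

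## 5. Dimensions at most three

We now remove the thinness hypothesis for $n\le3$. We then spell out the cases $n=1$ and $n=2$, which contain the existence criteria of [13] and [7].

### 5.1 Automatic thinness

**Theorem 5.1.** *Every duplicial structure on a $3$-complicial set is thin.*

*Proof.* By Lemma 2.5, it suffices to show that a contraction $c$ of a $3$-complicial set $Y$ preserves thin simplices. This is automatic in dimension at least $3$. By Lemma 4.5, we need only treat a thin triangle $y$.

Write its boundary as $(g,k,f)$, where $k\colon a\to b$. We fill five horns in turn. In each row, the bracketed entry is the new face.
$$\begin{aligned}
Z&:\ (y,\ cg,\ [w],\ cf),\\
P_1&:\ (s_0y,\ Z,\ cy,\ [\gamma],\ s_1cf),\\
P_2&:\ (s_1Z,\ P_1,\ s_0Z,\ cZ,\ [R],\ s_0s_1cf),\\
P_3&:\ (s_1ck,\ \gamma,\ [\rho],\ s_0ck,\ s_0s_1ca),\\
P_4&:\ (s_2cw,\ R,\ P_3,\ [\theta],\ s_0cw,\ s_0^2s_1ca).
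\end{aligned}$$
The simplicial identities and $cc=s_0c$ give the following boundaries, from which the compatibility of each row can be read off:
$$\begin{aligned}
w&:\ (k,\ cb,\ ca), & cw&:\ (w,\ ck,\ s_0cb,\ s_0ca),\\
cy&:\ (y,\ cg,\ ck,\ cf), & cZ&:\ (Z,\ cy,\ s_0cg,\ cw,\ s_0cf),\\
\gamma&:\ (s_0k,\ w,\ ck,\ s_1ca), & R&:\ (s_1w,\ \gamma,\ s_0w,\ cw,\ s_0s_1ca),\\
\rho&:\ (ck,\ w,\ s_0cb,\ s_0ca), & \theta&:\ (cw,\ s_0w,\ \rho,\ s_0^2cb,\ s_0^2ca).
\end{aligned}$$
All five horns are admissible. Indeed, each face required to be thin is $y$, or $Z$, or degenerate, or of dimension at least $4$.

In the quasi-category $Q(ck)$ we now have edges $cw\colon ck\to w$ and $\rho\colon w\to ck$. The triangle $\theta$ shows that $cw\circ\rho\simeq1$. By Lemma 4.1, $ck$ is initial, so also $\rho\circ cw\simeq1$.

Thus $cw$ is invertible, and is the middle edge of a $3$-simplex of $Q(ck)$ whose edges $02$ and $13$ are degenerate. This simplex is a stratified map $\Delta^3_{\rm eq}\star\Delta^1\to Y$, since each thin face of the domain has degenerate image or dimension at least $4$. By (S), $cw$ is thin in $Y$.

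It follows that $cZ$ is $1$-admissible, because its proper faces containing $\{0,1,2\}$ are $s_0ca$, $s_0cf$ and $cw$. Its faces $d_0cZ=Z$ and $d_2cZ=s_0cg$ are thin. By (T), $cy=d_1cZ$ is thin. ∎

Theorems 3.2, 3.3 and 4.6 now give the following.

**Corollary 5.2.** *For $n\le3$, an $n$-complicial set admits a duplicial structure if and only if it has an $n$-coreflector, or equivalently a weak coreflector. This property is invariant under equivalence.*

### 5.2 Quasi-categories

**Corollary 5.3.** *For a quasi-category $X$, the following are equivalent:*

1. *$X$ admits a duplicial structure.*
2. *Every slice $X_{/x}$ has an initial object.*
3. *$X$ has a coreflective full subcategory that is a Kan complex.*
4. *There is a left adjoint functor from a Kan complex to $X$.*

*Proof.* The equivalence of (1) and (2) is Corollary 5.2 for $n=1$, and (3) clearly implies (4).

Call a morphism $\varphi\colon z\to x$ *initial* if it is initial in $X_{/x}$. This means that for each $f\colon y\to x$, the homotopy fibre over $\varphi$ of
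$$f_*\colon\operatorname{Map}(z,y)\to\operatorname{Map}(z,x)$$
is contractible.

Let $I\dashv R$ be an adjunction as in (4). Then $\operatorname{Map}(Ig,-)\simeq\operatorname{Map}(g,R-)$ inverts all morphisms. So each counit $IRx\to x$ is initial, and (2) holds.

Assume (2), and choose initial morphisms $\varepsilon_x\colon tx\to x$. If a composite $f\psi$ is initial, then so is $\psi$. Indeed, the fibre of $g_*$ over $\psi$ is a fibre of the map between the contractible fibres of $(fg)_*$ and $f_*$ over $f\psi$.

Let $G$ be the full subcategory of objects whose identity is initial. By the observation just made, it contains each $tx$. Given $z\in G$ and $\varphi\colon z\to x$, write $\varepsilon_x\simeq\varphi\psi$. Both $\psi$ and $1_z$ are initial, so $\psi$ is invertible, and hence $\varphi$ is initial.

Therefore $\operatorname{Map}(z,-)$ inverts all morphisms, for each $z\in G$. It follows that each $\varepsilon_x$ is a coreflection into $G$. By the Yoneda lemma, all morphisms of $G$ are invertible. This proves (3). ∎

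Question 3 of [13, Chapter 7] asks how the duplicial structures arising from different groupoids are related. The next result gives an answer for all quasi-categories.

**Proposition 5.4.** *Let $c,c'$ be duplicial structures on a quasi-category $X$. There are maps of duplicial sets $(X,c)\leftarrow P\to(X,c')$ that are trivial Kan fibrations.*

*Proof.* Let $P=X^J$, where $J$ is the nerve of the free isomorphism. The map $P\to X\times X$ is an isofibration, and both its components are trivial fibrations. For a vertex $\pi$ over $(x,x')$, the same is true of
$$q\colon P_{/\pi}\to X_{/x}\times X_{/x'}.$$
By Lemma 4.1, $(cx,c'x')$ is initial. We can therefore choose an initial object $c\pi$ of $P_{/\pi}$ lying over it.

An initial object with initial image under an inner fibration is relatively initial [11, Proposition 4.3.1.5]. That is, if a sphere has first vertex $c\pi$, then each filler of its image under $q$ lifts to a filler. Lemma 2.3 now lifts $(c,c')$ to $P$, one degree at a time. ∎

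### 5.3 $(\infty,2)$-categories

Let $X$ be $2$-complicial, and let $\varepsilon$ and $f$ be edges with target $x$. The triangles with $d_0=f$ and $d_1=\varepsilon$ are the vertices of the quasi-category $X_{/x}(\varepsilon,f)$. Call an initial vertex a *lifting of $\varepsilon$ through $f$*. In the nerve of a bicategory this is a Kan lifting, left or right according to the orientation of triangles.

**Corollary 5.5.** *A $2$-complicial set admits a duplicial structure if and only if each vertex $x$ is the target of an edge $\varepsilon_x$ such that:*

1. *$\varepsilon_x$ has a lifting through every edge with target $x$;*
2. *$s_0\varepsilon_x$ is a lifting of $\varepsilon_x$ through itself.*

*Proof.* By Lemma 2.3, a $2$-coreflector exists precisely when there are edges $\varepsilon_x$ satisfying (1) and (2), for which in addition $s_1\varepsilon_x$ is a lifting through $s_0x$. We show that this last condition is automatic.

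Put $Y=X_{/x}$. The last degeneracies of $X$ form a contraction of $Y^{\rm op}$, which has origin $s_0x$ and sends $\varepsilon_x$ to $s_1\varepsilon_x$. By Lemma 4.1, $s_1\varepsilon_x$ is initial in $Y^{\rm op}(s_0x,\varepsilon_x)$.

By Lemma 4.3, every sphere in $Y^{\rm op}$ with $m\ge2$ and long edge $s_1\varepsilon_x$ has a filler. This statement is self-dual, so it holds in $Y$. Hence $s_1\varepsilon_x$ is initial in $Y(\varepsilon_x,s_0x)$. ∎

## 6. An example in dimension four

This section completes the proof of the Main Theorem. The proof of Theorem 5.1 used the fact that a retract of an initial object is isomorphic to it. The example exploits the failure of the corresponding statement one dimension higher.

### 6.1 The $4$-category $\mathcal D$

Let $\mathcal H$ be the locally ordered $2$-category with objects $\alpha_1,\alpha_2$ and non-identity $1$-cells
$$u\colon\alpha_1\to\alpha_2,\qquad v\colon\alpha_2\to\alpha_1,\qquad e=vu,$$
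where $uv=1$. Its only non-identity $2$-cell is $1_{\alpha_1}\le e$.

Define a strict $4$-category $\mathcal D$ with objects $A,B,C$ and the following hom-objects:

- $\mathcal D(A,B)$ is the arrow $\mu\colon f_0\to f_1$;
- $\mathcal D(B,C)$ is the set $\{g_1,g_2\}$;
- $\mathcal D(A,C)$ is the suspension of $\mathcal H$: it has objects $k_0,k_1$, trivial endomorphisms, and hom-object $\mathcal H$ from $k_0$ to $k_1$.

The endomorphism objects of $A,B,C$ are trivial, and the remaining hom-objects are empty. Composition is given by $g_if_j=k_j$ and $g_i\mu=\alpha_i$. Only identities are weakly invertible, so a simplex of the Street nerve $N\mathcal D$ is thin exactly when its top cell is an identity.

Recall from [15] that a filler of a sphere in the Street nerve is a cell from the pasting of the odd faces to the pasting of the even faces. We need these low-dimensional cases:

- A triangle is a $2$-cell $(02)\Rightarrow(12)(01)$.
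- The source of a $3$-simplex is $(023)$ followed by a whiskering of $(012)$.
- The source of a $4$-simplex is a whiskering of $(0234)$ followed by a whiskering of $(0124)$.

### 6.2 Duplicial structures on its nerve

**Theorem 6.1.** *The $4$-complicial set $N\mathcal D$ admits a duplicial structure, but no thin one.*

*Proof.* We construct a contraction with origin $A$, using Lemma 2.3.

*Degrees $0$ and $1$.* Put $cA=1_A$, $cB=f_0$ and $cC=k_0$. For an edge $\varphi\colon P\to P'$, we need a $2$-cell $cP'\Rightarrow\varphi\circ cP$. Take $\mu$ for $\varphi=f_1$, and $\alpha_1$ for $\varphi=k_1$. In all other cases the source and target agree, and we take the identity.

*Degree $2$.* Between any two parallel $2$-cells of $\mathcal D$ there is a $3$-cell other than $e$. Use such a cell for each free triangle. The values on bound triangles are degenerate, so $cy$ is never $e$. If $y$ has consecutive edges $\varphi,\psi$, then the source of $cy$ is $c\psi$ followed by the whiskering of $c\varphi$ with $\psi$. Consequently:

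- (a) the source of $cy$ is $\alpha_2$ only if $(\varphi,\psi)=(f_1,g_2)$;
- (b) if the first vertex of $y$ is $B$, then $cy$ is an identity.

For (b), note that the $1$-dimensional target of $cy$ is then $f_0$ or $k_0$.

*Degree $3$.* Given parallel $3$-cells of $\mathcal D$, there is a $4$-cell from the first to the second unless they are $e$ and $1_{\alpha_1}$. So it suffices to show that, for a $3$-simplex $y$, the source of $\partial(y)$ is not $e$.

This source is a whiskering of $cd_0y$ followed by a whiskering of $cd_2y$. Neither factor is $e$, and $u,v$ can be whiskered only by identities. So the source can be $e$ only if $cd_0y=u$ and $cd_2y=v$. By (a), the second equation forces the second vertex of $y$ to be $B$. By (b), $cd_0y$ is then an identity, a contradiction.

*Higher degrees.* Parallel cells of dimension at least $4$ are equal, so all remaining spheres have fillers. This gives a contraction, and hence a duplicial structure.

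Now let $c$ be any duplicial structure on $N\mathcal D$. Since $tk_j$ is an edge $tC\to A$, we have $tC=A$ and $tk_j=1_A$. The triangle $ck_0$ is then a $2$-cell $cC\Rightarrow k_0$, so $cC=k_0$.

Let $y_{ij}$ be the thin triangle with boundary $(g_i,k_j,f_j)$. Then $ty_{ij}$ has boundary $(f_j,tg_i,1_A)$, so it is a $2$-cell $tg_i\Rightarrow f_j$. Taking $j=0$ gives $tg_i=f_0$. It follows that $ty_{i1}$ is $\mu$, and that $cg_i$ is the identity of $k_0$.

Hence $cy_{i1}$ is a $3$-cell from $g_i\mu=\alpha_i$ to the $2$-cell $ck_1$. If the structure were thin, these $3$-cells would be identities for $i=1$ and $i=2$. This would give $\alpha_1=\alpha_2$, which is false. ∎

## 7. Unanswered questions

Two problems are left open by these results.

**Question 1.** For $n\ge4$, is the existence of an arbitrary duplicial structure invariant under equivalence of $n$-complicial sets? The proof of Theorem 3.3 relies on thinness.

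**Question 2.** By Proposition 2.4, every Kan complex admits a duplicial structure. Which Kan complexes admit one with $t$ invertible, and which admit a cyclic structure?
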